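\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}

\title{Expected signature matching and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Papavasiliou and Ladroue that the expected signature matching estimator is consistent and asymptotically normal. One application of the Schwarz lemma, in the coefficients of the vector field, controls both the error of the Picard approximation and its dependence on the parameter. An example shows that the constant bounding the noise, which is fixed in their definition of a rough path, cannot be allowed to be random.
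\end{abstract}

\section{Introduction}

Moment matching is a standard way to fit a stochastic model whose likelihood is out of reach (see \cite{Hansen} and \cite[Chapter 4]{vdV}). For a random path, the natural moments are the expected iterated integrals, which together form the expected signature. Papavasiliou and Ladroue \cite{PL} used them to estimate $\theta$ in the equation
\[
dY_t=f(Y_t;\theta)\cdot dX_t,\qquad Y_0=y_0,
\]
where $X$ is a random rough path and $f$ is polynomial in $y$. Their estimator equates the average signature of $N$ independent responses on $[0,T]$ with the expected signature of the $r$th Picard iterate. Their main result, \cite[Theorem 3.6]{PL}, says that it is strongly consistent and asymptotically normal when $T$ is small and $r$ is proportional to $\log N$.

The proof in \cite{PL} has two analytic inputs. Smoothness in $\theta$ comes from an expansion of the Picard iterates in the iterated integrals of $X$, built by two inductions with shuffle products. The bias is bounded by the convergence rate in Lyons' universal limit theorem, which in turn rests on rough path estimates for differences of successive iterates (see \cite[Chapter 5]{LCL}, and \cite{LY} for another approach). Convergence of the derivatives in $\theta$ is also used, but is not proved there. The closest later work is that of Semnani, Guan, Robeva and Lee \cite{SGRL}. They prove consistency for a class of path-dependent equations, with the noise restricted to a bounded set, and they too build on the universal limit theorem. They observe that nondegeneracy is needed only at the true parameter.

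We replace both inputs by one observation. Regard the iterates as functions of the vector $c$ of coefficients of $f$, and let $c$ be complex. \emph{The iterates are polynomials in $c$, they are bounded on a fixed ball, and the $r$th and $(r+1)$st agree up to degree $r$.} By the Schwarz lemma they converge geometrically, and by Weierstrass' theorem their derivatives converge too. No expansion in words and no rough path estimate for differences is needed. From rough path theory we take only what is required to define the model and the estimator.

The ingredients are classical. That boundedness alone can force holomorphic iterations to converge is the idea behind the Earle--Hamilton theorem \cite{EH}. The rescaling that gives the bound is borrowed from Lyons' proof of the universal limit theorem. The statistical step is the usual proof of the inverse function theorem, followed by the delta method.

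One assumption calls for comment. In \cite[Definition 2.1]{PL}, a rough path obeys a H\"older bound with a fixed constant $M$, and the proof of the main theorem treats this constant as nonrandom. We prove the whole theorem in that setting, under weaker smoothness and nondegeneracy hypotheses. For the Gaussian noises in the numerical examples of \cite{PL}, $M$ would have to be random. We do not prove the theorem under that wider reading, because it is then false, already for Brownian motion.

Section \ref{setting} fixes the setting. Section \ref{method} contains the complete proof. Section \ref{extensions} records two variants, and Section \ref{example} gives the Brownian counterexample.

\section{Setting}\label{setting}

\subsection{Two facts from the theory of rough paths}

All paths start at $0$. For a continuous path $Z:[0,T]\to\R^\ell$ of bounded variation and a word $w=(i_1,\dots,i_k)$ of length $|w|=k$, write
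\[
\bZ^w_{s,t}=\int_{s<u_1<\dots<u_k<t}dZ^{(i_1)}_{u_1}\cdots dZ^{(i_k)}_{u_k}.
\]
Fix $p\ge1$. The space $G\Omega_p(\R^\ell)$ of geometric $p$-rough paths is the completion of the set of these paths in the distance
\[
d_p(\bZ,\tilde\bZ)=\max_{1\le|w|\le p}\ \sup_{(t_j)}
\Bigl(\sum_j\bigl|\bZ^w_{t_j,t_{j+1}}-\tilde\bZ^w_{t_j,t_{j+1}}\bigr|^{p/|w|}\Bigr)^{|w|/p},
\]
where $(t_j)$ runs over the partitions of $[0,T]$. A \emph{control} is a continuous function $v(s,t)\ge0$ with $v(s,u)+v(u,t)\le v(s,t)$ for $s\le u\le t$. We say that $\bZ$ is \emph{controlled by $v$} if
\[
|\bZ^w_{s,t}|\le v(s,t)^{|w|/p}\qquad\text{for all } s\le t\text{ and }1\le|w|\le p.
\]
The next two results define the signature and the rough integral.

\begin{theorem}[{\cite[Theorems 3.7 and 3.10]{LCL}}]\label{ext}
For every word $w$, the map $Z\mapsto\bZ^w_{s,t}$ extends continuously to $G\Omega_p(\R^\ell)$. If $\bZ$ is controlled by $v$, then $|\bZ^w_{s,t}|\le Cv(s,t)^{|w|/p}$, where $C$ depends only on $p$, $\ell$ and $|w|$.
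\end{theorem}

\begin{theorem}[{\cite[Theorem 4.12]{LCL}}]\label{int}
Let $h:\R^\ell\to\mathrm L(\R^\ell,\R^\ell)$ be a polynomial. The map $Z\mapsto\int h(Z)\,dZ$ extends to a continuous map of $G\Omega_p(\R^\ell)$ into itself. If $\bZ$ is controlled by $v$ and $v(0,T)\le1$, then
\begin{equation}\label{K}
\Bigl|\Bigl(\int h(\bZ)\,d\bZ\Bigr)^w_{s,t}\Bigr|\le Kv(s,t)^{|w|/p},\qquad 1\le|w|\le p,
\end{equation}
where $K\ge1$ depends only on $p$, $\ell$ and upper bounds for the degree and the size of the coefficients of $h$.
\end{theorem}

In \cite{LCL} the second result is stated for $h\in\mathrm{Lip}(\gamma-1)$ with $\gamma>p$. The version above follows on multiplying $h$ by a smooth cut-off: a convergent sequence of rough paths stays in a bounded set, and the paths in \eqref{K} stay in $[-1,1]^\ell$.

Given $\bX\in G\Omega_p(\R^n)$ and a polynomial $f:\R^m\to\mathrm L(\R^n,\R^m)$, put
\begin{equation}\label{h}
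h(x,y)(\dot x,\dot y)=(\dot x,f(y)\dot x).
\end{equation}
A \emph{solution} of $dY=f(Y)\cdot dX$ is a rough path $\bZ\in G\Omega_p(\R^n\oplus\R^m)$ that projects onto $\bX$ and satisfies $\bZ=\int h(\bZ)\,d\bZ$. The \emph{Picard iterates} are
\[
\bZ(0)=(\bX,0),\qquad \bZ(r+1)=\int h(\bZ(r))\,d\bZ(r).
\]
The projections of $\bZ$ and $\bZ(r)$ onto $\R^m$ are written $\bY$ and $\bY(r)$. There is at most one solution (\cite[Theorem 5.3]{LCL}, after a cut-off). We use this only to be able to speak of \emph{the} response $\bY$. Existence and the convergence of the iterates will be proved.

\subsection{The problem}\label{problem}

Let $\bX$ be a random element of $G\Omega_p(\R^n)$ such that, almost surely,
\begin{equation}\label{M}
\bX\text{ is controlled by }M(t-s),
\end{equation}
where $M>0$ is a fixed constant. Up to the value of $M$, this is the bound in \cite[Definition 2.1]{PL}. The response solves
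\begin{equation}\label{rde}
dY_t=f(Y_t;\theta)\cdot dX_t,\qquad Y_0=y_0,\qquad\theta\in\Theta\subseteq\R^d,
\end{equation}
and after a translation we take $y_0=0$. We assume that $f$ is a polynomial of degree at most $q$ in $y$ and is continuously differentiable in $\theta$. Its coefficients are fixed linear combinations of finitely many of its values, so they too are continuously differentiable.

The true parameter $\theta_0$ is an interior point of $\Theta$. We observe independent copies $\bY_{0,T}(\omega_1),\dots,\bY_{0,T}(\omega_N)$ of the signature of the response at $\theta_0$. Fix a set $V$ of $d$ words in the alphabet $\{1,\dots,m\}$ and define, in $\R^d$,
\[
E(\theta)=\bigl(\E_\theta\bY^\tau_{0,T}\bigr)_{\tau\in V},\quad
E_r(\theta)=\bigl(\E_\theta\bY(r)^\tau_{0,T}\bigr)_{\tau\in V},\quad
M_N=\Bigl(\frac1N\sum_{i=1}^N\bY^\tau_{0,T}(\omega_i)\Bigr)_{\tau\in V}.
\]
Let $D(\theta)$ and $D_r(\theta)$ be the Jacobian matrices of $E$ and $E_r$, with rows indexed by $V$. Let $\Sigma$ be the covariance matrix of $(\bY^\tau_{0,T})_{\tau\in V}$ at $\theta_0$. Lemma \ref{approx} shows that these objects exist near $\theta_0$ when $T$ is small.

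\section{Method}\label{method}

\subsection{Approximating the theoretical expected signature}

Let $f_c:\C^m\to\mathrm L(\R^n,\C^m)$ be the polynomial of degree at most $q$ with coefficient vector $c\in\C^L$, and let $h_c$ be given by \eqref{h}. Identifying $\C^m$ with $\R^{2m}$, we obtain Picard iterates $\bZ(r,c)\in G\Omega_p(\R^{n+2m})$.

For a word $w$ in $n+m$ letters, let $Q^w_{s,t}(r,c)$ be the corresponding iterated integral of the $n$ real and $m$ complex coordinates of $\bZ(r,c)$. It is defined by expanding into real and imaginary parts, so it is a sum of at most $2^{|w|}$ real iterated integrals, each multiplied by a power of $\sqrt{-1}$. For real $c$ it is the iterated integral $\bZ(r)^w_{s,t}$ of the usual Picard iterate.

\begin{lemma}\label{schwarz}
There is $\varepsilon>0$, depending only on $p,q,n,m$, with the following property. Let $\bX$ be controlled by $v$, where $v(0,T)\le1$. Then $Q^w_{s,t}(r,c)$ is a polynomial in $c$, whose degree is bounded independently of $\bX$, and for $\|c\|\le\varepsilon$,
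\begin{equation}\label{key}
\bigl|Q^w_{s,t}(r+1,c)-Q^w_{s,t}(r,c)\bigr|\le C\Bigl(\frac{\|c\|}{\varepsilon}\Bigr)^{r+1}v(s,t)^{|w|/p}.
\end{equation}
The constant $C$ depends only on $p,n,m$ and $|w|$.
\end{lemma}

\begin{proof}
Write $R(c)$ for the difference in \eqref{key}.

\emph{The iterates are bounded.} Choose $K$ so that \eqref{K} holds for every $h_c$ with $\|c\|\le1$, and put $\varepsilon=1/K$. We claim that for $\|c\|\le\varepsilon$ each $\bZ(r,c)$ is controlled by $v$. This is clear for $r=0$. If it holds for $r$, then $\int h_{c/\varepsilon}(\bZ(r,c))\,d\bZ(r,c)$ satisfies \eqref{K}. Multiplying the $y$-component of this rough path by $\varepsilon$ gives $\bZ(r+1,c)$. An iterated integral that involves a $y$-coordinate is thereby multiplied by at most $1/K$, and the others are iterated integrals of $\bX$. This proves the claim. Theorem \ref{ext} now gives
\begin{equation}\label{bounded}
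|R(c)|\le Cv(s,t)^{|w|/p}\qquad\text{for }\|c\|\le\varepsilon.
\end{equation}

\emph{Successive iterates agree to high order.} If $X$ is any path of bounded variation, then
\[
Y(0)=0,\qquad Y(r+1)_t=\int_0^tf_c(Y(r)_u)\,dX_u.
\]
So $Y(r)$ is a polynomial in $c$ whose coefficients are paths of bounded variation, and its degree is bounded in terms of $q$ and $r$. The paths $Y(r+1)$ and $Y(r)$ have the same terms of degree at most $r$. Indeed, this holds for $r=0$, and each iteration gains one degree because $f_c$ is linear in $c$. By multilinearity, $Q^w_{s,t}(r,\cdot)$ is a polynomial of bounded degree, and $R$ has no terms of degree at most $r$. Both statements extend to every $\bX\in G\Omega_p(\R^n)$, since $Q^w_{s,t}(r,c)$ is continuous in $\bX$ by Theorems \ref{ext} and \ref{int}, and a finite-dimensional space of polynomials is closed under pointwise limits.

\emph{The Schwarz lemma.} Let $0<\|c\|\le\varepsilon$. The function $z\mapsto z^{-r-1}R(zc)$ is a polynomial. Its modulus at $z=1$ is therefore at most its maximum modulus on the circle $|z|=\varepsilon/\|c\|$. Together with \eqref{bounded}, this is \eqref{key}.
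\end{proof}

We now take expectations.

\begin{lemma}\label{approx}
Let $\rho>1$ and let $B$ be a closed ball in the interior of $\Theta$. For all sufficiently small $T$ and all $\theta\in B$, equation \eqref{rde} has a solution on $[0,T]$ and each $\bY^\tau_{0,T}$ is a bounded random variable. Moreover, $E$ and $E_r$ are continuously differentiable on $B$, and as $r\to\infty$,
\begin{equation}\label{C1}
\sup_B\|E_r-E\|=O(\rho^{-r}),\qquad\sup_B\|D_r-D\|\to0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=(MT)^{1/p}$. Dividing $X$ by $\eta$ and multiplying $f$ by $\eta$ changes neither $\bY$ nor $\bY(r)$, and the new noise is controlled by $(t-s)/T$. Let $c(\theta)$ be the coefficient vector of $\eta f(\cdot\,;\theta)$. Take $T$ so small that $\|c(\theta)\|\le\varepsilon/\rho$ on $B$.

By \eqref{key}, the iterates $\bZ(r,c(\theta))$ form a Cauchy sequence for $d_p$. Their limit is the solution, by Theorem \ref{int}, and all their iterated integrals converge to those of the solution, by Theorem \ref{ext}. Summing \eqref{key} bounds these integrals by nonrandom constants, uniformly in $r$.

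Let $P_r(c)=(\E\,Q^\tau_{0,T}(r,c))_{\tau\in V}$, where the letters of $\tau$ refer to the $y$-coordinates. The random polynomials $Q^\tau_{0,T}(r,\cdot)$ have bounded degree and are bounded on a ball. Hence their coefficients are bounded, and $P_r$ is a polynomial. By \eqref{key},
\[
\|P_{r+1}(c)-P_r(c)\|\le C'(\|c\|/\varepsilon)^{r+1}.
\]
So $P_r$ converges locally uniformly on the complex ball $\|c\|<\varepsilon$. By Weierstrass' theorem, the limit $P$ is holomorphic and the derivatives also converge locally uniformly. Finally, $E_r(\theta)=P_r(c(\theta))$, and $E(\theta)=P(c(\theta))$ by bounded convergence. Summing the geometric series and applying the chain rule gives \eqref{C1}.
\end{proof}

\subsection{The estimator}

The \emph{expected signature matching estimator} (ESME) $\hat\theta_{r,N}$ is the solution in $\Theta$ of
\begin{equation}\label{match}
E_r(\theta)=M_N.
\end{equation}
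In \cite{PL}, the set $V$ is assumed to be such that \eqref{match} has exactly one solution for every possible value of $M_N$; this is written $V\in\mathcal V_r$. We assume only that there is at most one.

\subsection{Properties of the ESME}

\begin{theorem}\label{main}
In the setting of Section \ref{problem}, for every $a>0$ there is $T_0>0$ such that the following holds for $0<T\le T_0$. Let $r=r_N$ satisfy $\liminf_N r_N/\log N\ge a$, and suppose that \eqref{match} has at most one solution. Suppose that $D(\theta_0)$ is invertible, as is the case when the matrices $D_r(\theta_0)$ are uniformly nondegenerate. Then, with probability $1$, $\hat\theta_{r,N}$ exists for all large $N$ and
\begin{equation}\label{cons}
\hat\theta_{r,N}\to\theta_0.
\end{equation}
Furthermore, with $\Phi=D(\theta_0)^{-1}\Sigma^{1/2}$,
\begin{equation}\label{clt}
\sqrt N\,(\hat\theta_{r,N}-\theta_0)\xrightarrow{\ \mathcal L\ }\mathcal N(0,\Phi\Phi^{\top}).
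\end{equation}
In particular, if $\Sigma$ is invertible, then $\sqrt N\,\Phi^{-1}(\hat\theta_{r,N}-\theta_0)\xrightarrow{\ \mathcal L\ }\mathcal N(0,I)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{approx} with $\rho=e^{1/a}$ and a ball $B$ centred at $\theta_0$. This fixes $T_0$. Write $J=D(\theta_0)$. Uniform nondegeneracy means that $\|D_r(\theta_0)u\|\ge\kappa\|u\|$ for some $\kappa>0$, all $r\ge1$ and all $u$. By \eqref{C1}, this inequality passes to $J$, which is then invertible.

Put
\[
e_N=M_N-E_r(\theta_0)=M_N-E(\theta_0)+O(\rho^{-r}).
\]
Since $\rho^{-r}\le N^{-1+o(1)}$, the strong law of large numbers and the central limit theorem give
\begin{equation}\label{eN}
e_N\to0\ \text{ almost surely},\qquad\sqrt N\,e_N\xrightarrow{\ \mathcal L\ }\mathcal N(0,\Sigma).
\end{equation}

By \eqref{C1} and the continuity of $D$, we can shrink $B$ to a radius $\delta>0$ such that $\|I-J^{-1}D_r(\theta)\|\le\frac12$ on $B$ for all large $r$. The map
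\[
\theta\mapsto\theta+J^{-1}\bigl(M_N-E_r(\theta)\bigr)
\]
is then $\frac12$-Lipschitz on $B$, and it moves the centre by $\|J^{-1}e_N\|$. Almost surely, this is at most $\delta/2$ for all large $N$. The map then sends $B$ into itself and has a unique fixed point there. The fixed point solves \eqref{match}, so it is $\hat\theta_{r,N}$, and it satisfies
\[
\|\hat\theta_{r,N}-\theta_0\|\le2\|J^{-1}e_N\|.
\]
This proves \eqref{cons}. For the same $N$,
\[
e_N=E_r(\hat\theta_{r,N})-E_r(\theta_0)=J_N(\hat\theta_{r,N}-\theta_0),\qquad
J_N=\int_0^1D_r\bigl(\theta_0+u(\hat\theta_{r,N}-\theta_0)\bigr)\,du.
\]
By \eqref{C1} and \eqref{cons}, $J_N\to J$ almost surely. Now \eqref{clt} follows from \eqref{eN} and Slutsky's lemma.
\end{proof}

\begin{remark}
Taking $r\sim a\log N$ gives \cite[Theorem 3.6]{PL}, for every constant of proportionality. That statement presupposes that $D(\theta_0)$ and $\Sigma$ are invertible, since it involves $\Phi$ and $\Phi^{-1}$. We have made explicit two conventions that it needs: $\theta_0$ is an interior point, and $D$ enters $\Phi$ with rows indexed by words. We use one derivative in $\theta$ instead of two, and nondegeneracy at $\theta_0$ instead of on all of $\Theta$. Finiteness of the expected signature and solvability of \eqref{match} for large $N$ are conclusions here.
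\end{remark}

\section{Extensions}\label{extensions}

\subsection{Several solutions}

Uniqueness in \eqref{match} served only to identify the fixed point with the ESME. Without it, the proof shows that, almost surely for large $N$, equation \eqref{match} has exactly one solution in a fixed ball around $\theta_0$. This solution satisfies \eqref{cons} and \eqref{clt}.

\subsection{Truncated noise}

Assumption \eqref{M} served only to provide a control with $v(0,T)\le\eta^p$ for a small nonrandom $\eta$. Let $\bX$ now be any random geometric rough path, and let $A$ be an event on which such a control exists. Replacing $\bX$ by the zero path outside $A$ multiplies $\bY^\tau_{0,T}$ and $\bY(r)^\tau_{0,T}$ by $\mathbf 1_A$, for every nonempty word $\tau$. So Theorem \ref{main} holds, with $\eta$ small in place of $T$ small, when this factor is inserted in the definitions of $E$, $E_r$, $M_N$ and $\Sigma$. Restricted expectations of this kind are used in \cite{SGRL}. They require knowing which observations fall in $A$.

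\section{An example}\label{example}

The Stratonovich lift of $X_t=(t,W_t)$, with $W$ a Brownian motion, satisfies \eqref{M} for $p>2$ with a \emph{random} $M$ that has moments of all orders. We show that this is not enough. Consider
\begin{equation}\label{sde}
dY^{(1)}_t=-\bigl(Y^{(1)}_t\bigr)^3dt+dW_t,\qquad
dY^{(2)}_t=\bigl(\theta+(Y^{(1)}_t)^2\bigr)\,dt,\qquad Y_0=0,
\end{equation}
with $\Theta=\R$ and $V=\{(2)\}$. The failure below resembles the divergence of the moments of Euler's scheme for superlinear coefficients \cite{HJK}.

\begin{proposition}
For every $T>0$, equation \eqref{sde} has a solution on $[0,T]$ with finite expected signature and $\Sigma>0$. For every $r\ge1$, equation \eqref{match} has exactly one solution, and $D_r\equiv D\equiv T$. Nevertheless, $\hat\theta_{r,N}\to-\infty$ almost surely whenever $r=r_N\to\infty$.
\end{proposition}

\begin{proof}
Write $U=Y^{(1)}$. The function $u=U-W$ solves $u'=-(u+W)^3$, so it cannot leave $[-\|W\|_\infty,\|W\|_\infty]$. Hence the solution exists and $\|U\|_\infty\le2\|W\|_\infty$. The Burkholder--Davis--Gundy inequality and induction on the length of the word show that every iterated integral of $Y$ has moments of all orders. The map $W\mapsto U$ is a continuous bijection of the space of continuous paths starting at $0$, with inverse $U\mapsto U+\int_0^\cdot U^3\,dt$. So $U$ has full support, and $\Sigma=\operatorname{Var}\int_0^TU^2\,dt>0$.

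The first components of the Picard iterates are
\[
U_0(t)=0,\qquad U_{r+1}(t)=W_t-\int_0^tU_r(s)^3\,ds.
\]
Put $b_r=\E\int_0^TU_r(t)^2\,dt$, which is finite. Then $E_r(\theta)=\theta T+b_{r-1}$ and $E(\theta)=\theta T+\E\int_0^TU^2\,dt$. Thus $D_r\equiv D\equiv T$ and $\hat\theta_{r,N}=(M_N-b_{r-1})/T$. Since $M_N$ converges almost surely, it remains to show that $b_r\to\infty$.

Write $W_t=\xi t/\sqrt T+\beta_t$, where $\xi$ is standard normal and $\beta$ is an independent Brownian bridge. Fix $\beta$ and $t>0$. By induction on $r\ge1$, $U_r(t)$ is a polynomial in $\xi$ of degree $k=3^{r-1}$, with leading coefficient
\[
\pm\lambda_rT^{-k/2}t^{(3k-1)/2},\qquad\text{where}\quad
\lambda_1=1,\quad\lambda_{r+1}=\frac{2\lambda_r^3}{3^{r+1}-1}\ge\frac{\lambda_r^3}{3^{r+1}}.
\]
Therefore
\[
3^{-r}\log\lambda_r\ge-\log3\sum_{j\ge2}j3^{-j}=-\tfrac5{12}\log3,
\]
and so $\lambda_r\ge3^{-5k/4}\ge4^{-k}$. By orthogonality of the Hermite polynomials, a monic polynomial of degree $k$ in $\xi$ has second moment at least $k!$. Conditioning on $\beta$, we obtain
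\[
b_r\ge k!\,\lambda_r^2\,T^{-k}\int_0^Tt^{3k-1}\,dt\ge\frac{k!}{3k}\Bigl(\frac T4\Bigr)^{2k}\longrightarrow\infty.\qedhere
\]
\end{proof}

This example meets every other hypothesis of \cite[Theorem 3.6]{PL}, however small $T$ is. So the requirement that $M$ be nonrandom cannot simply be dropped.

\end{document}
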